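\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SetR}{\mathbb{R}}
\newcommand{\SetZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}
\DeclareMathOperator{\Aut}{Aut}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{counter}{Counterexample}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

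\begin{document}
\title{Uniqueness of the Shapley value for non-atomic convex games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Aumann--Shapley axioms of linearity, symmetry, positivity and efficiency single out exactly one value on the space spanned by all non-atomic convex games. They likewise determine a unique precise probability for every non-atomic $2$-monotone lower prevision. We assume neither that the games are differentiable or finite-dimensional, nor that the value is continuous. The proof rests on a non-linear averaging theorem: every such game can be brought arbitrarily close in variation norm to a function of a single probability measure, by averaging it over finitely many measure-preserving transformations. This fails for exact games in general.
\end{abstract}
\maketitle

\section{Introduction}

A convex game is a supermodular set function that vanishes on the empty set (Shapley \cite{shapley1971}). The monotone ones are Choquet's \cite{choquet1953} $2$-monotone set functions. De Cooman, Troffaes and Miranda \cite{ctm2008} have shown that their Choquet integrals are precisely the $2$-monotone exact functionals, so the same objects serve as cooperative games, as lower previsions and as comonotone additive risk measures. On a finite space, each of them has a canonical additive representative, its Shapley value \cite{shapley1953}. In uncertainty modelling this is known as the pignistic transformation (Smets and Kennes \cite{smets1994}, Miranda and Montes \cite{miranda2018}). What makes it canonical is that it is the \emph{only} rule to satisfy a few natural axioms.

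On a continuum, the corresponding axioms are those of Aumann and Shapley \cite{as1974}. Values satisfying them have been constructed on large spaces of games, by taking limits over finite partitions (Kannai \cite{kannai1966}) and by diagonal formulae (Mertens \cite{mertens1980,mertens1988}; see also Vasil'ev \cite{vasilev1998} for polynomial games). Much less is known about their uniqueness; Neyman \cite{neyman2002} gives a survey. Aumann and Shapley proved it for the closed span $pNA$ of the powers of non-atomic measures, and for the larger space $bv'NA$. Tauman \cite{tauman1981} proved it for the span of the glove markets, and there are axiomatic characterisations for further classes of market games (Haimanko \cite{haimanko2002}, Edhan \cite{edhan2012}). The spaces of Aumann and Shapley and of Tauman are generated by functions of finitely many measures. A convex game need not be anywhere near such a function: this already happens for the belief function of a random pair of points (Example~\ref{ex:pair} below). As far as we know, uniqueness has not been established even for the span of these belief functions and $pNA$.

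We settle the question for all non-atomic convex games. There is exactly one value on the space they span, and exactly one on the span of the monotone ones. Moreover, any continuous value whose domain contains the powers of non-atomic measures agrees with it on every non-atomic convex game where it is defined (Theorem~\ref{theo:unique} and Corollary~\ref{cor:spaces}). Existence is the easy part, and follows familiar lines. The obstacle to uniqueness is that the classical argument exploits the symmetries of the game at hand, whereas a convex game may have none. We show that symmetry can always be created: suitable \emph{finite} averages of rearrangements of the game converge in variation norm to a game in $pNA$ (Theorems~\ref{theo:order} and~\ref{theo:dixmier}). Finiteness is essential, because the axioms do not let us exchange a value with an integral over a group. The result is a non-linear analogue of Dixmier's averaging theorem for operators \cite{dixmier1949}, and it does not hold if $2$-monotonicity is weakened to exactness (Counterexample~\ref{count:exact}).

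Section~\ref{sec:prelim} collects the notions we need. In Section~\ref{sec:ideal}, we extend convex games to $[0,1]$-valued gambles, construct the value, and show that every non-atomic convex game is close to a smooth one. Section~\ref{sec:averaging} contains the main construction, which averages smooth functionals by means of random permutations at infinitely many scales. We derive the symmetrisation theorems in Section~\ref{sec:symmetrisation} and uniqueness in Section~\ref{sec:uniqueness}. Section~\ref{sec:conclusions} comments on the hypotheses.

\section{Convex games and their values: a short introduction}\label{sec:prelim}

Throughout, $\Omega=[0,1]$. An \emph{event} is a Borel subset of $\Omega$, a \emph{gamble} is a bounded Borel function on $\Omega$, and $I_S$ is the indicator of $S$. A gamble is \emph{simple} if it takes finitely many values. Partitions are finite and consist of events, called \emph{cells}.

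A \emph{game} is a real function $v$ on events with $v(\emptyset)=0$. For disjoint $S$ and $T$, let $v(T|S):=v(S\cup T)-v(S)$. The game is \emph{monotone} if these increments are non-negative, and \emph{convex} if they are non-decreasing in $S$; equivalently, if $v(A\cup B)+v(A\cap B)\geq v(A)+v(B)$ for all $A$ and $B$. For $2\leq n\leq\infty$, a functional $\Gamma$ on a lattice of gambles is \emph{$n$-monotone} if
\[
\sum_{I\subseteq\{1,\dots,p\}}(-1)^{\abs{I}}\Gamma\Big(f\wedge\bigwedge_{i\in I}f_i\Big)\geq0
\]
for all finite $1\leq p\leq n$ and all $f,f_1,\dots,f_p$ in its domain. A game is $2$-monotone if and only if it is monotone and convex. A functional on all gambles is \emph{exact} if it is monotone, positively homogeneous, super-additive and constant additive. Restriction to events and Choquet integration are mutually inverse bijections between $n$-monotone exact functionals and $n$-monotone games \cite[Prop.~9 and Thms.~11, 12 and~17]{ctm2008}. We may therefore work with games.

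The letter $\mu$ always denotes a non-atomic probability measure on $\Omega$. The norms $\norm{\cdot}_p$, the pairing $\langle f,g\rangle:=\int fg\dif\mu$ and the conditional expectation $E_\PP$ given a partition $\PP$ all refer to $\mu$.

\begin{definition}
A game is \emph{$\mu$-continuous} if it is uniformly continuous for the pseudo-metric $\mu(A\triangle B)$, and \emph{non-atomic} if it is $\mu$-continuous for some $\mu$. An exact functional is non-atomic if its restriction to events is.
\end{definition}

For a convex game, $v(T)\leq v(T|S)\leq v(\Omega)-v(\Omega\setminus T)$. So $\mu$-continuity only requires that $v(T)\to0$ and $v(\Omega\setminus T)\to v(\Omega)$ as $\mu(T)\to0$. Every $\mu$-continuous game is bounded, and has a \emph{modulus}: a continuous, concave, non-decreasing function $\omega$ with $\omega(0)=0$ and $\abs{v(A)-v(B)}\leq\omega(\mu(A\triangle B))$. The game is \emph{Lipschitz} if $\omega$ can be chosen linear.

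We write $\VV$ for the linear span of the non-atomic convex games, and $\VV_n$ for that of the non-atomic $n$-monotone games. With $\mu$-continuous games in place of non-atomic ones, we get $\VV(\mu)$ and $\VV_n(\mu)$. Let $\KK(\mu)$ be the span of the Lipschitz convex games. Such a game becomes monotone when we add a large multiple of $\mu$, so $\KK(\mu)\subseteq\VV_2(\mu)$. The identity $(uv)(T|S)=u(T|S)v(S\cup T)+u(S)v(T|S)$ shows that products of monotone convex games are convex. Hence $\KK(\mu)$ is closed under multiplication. It contains the \emph{$\PP$-polynomials}, by which we mean the polynomials without constant term in the measures $\mu(\cdot\cap P)$, $P\in\PP$.

An \emph{automorphism} is a Borel bijection $\theta$ of $\Omega$, and $(v\circ\theta)(S):=v(\theta S)$. We denote by $\Aut(\mu)$ the group of those that preserve $\mu$, and by $\Aut(\mu,\PP)$ the subgroup of those that also map each cell of $\PP$ onto itself. A linear space $\QQ$ of games is \emph{symmetric} if it is closed under composition with automorphisms.

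\begin{definition}[Aumann and Shapley \cite{as1974}]
A \emph{value} on a symmetric linear space $\QQ$ is a linear map $\psi$ from $\QQ$ to the bounded finitely additive games, such that for all $v\in\QQ$:
\begin{enumerate}[(V1)]
\item $\psi(v\circ\theta)=(\psi v)\circ\theta$ for all automorphisms $\theta$ (symmetry);
\item $\psi v\geq0$ if $v$ is monotone (positivity);
\item $\psi v(\Omega)=v(\Omega)$ (efficiency).
\end{enumerate}
\end{definition}

For a game $u$ in a linear space $\QQ$, let
\[
\norm{u}_\QQ:=\inf\{u_1(\Omega)+u_2(\Omega)\colon u=u_1-u_2\text{ with }u_1,u_2\in\QQ\text{ monotone}\}\in[0,\infty].
\]
When $\QQ$ consists of all games, this is the \emph{variation norm} $\norm{u}$. In general $\norm{u}\leq\norm{u}_\QQ$. A value is \emph{continuous} if $\norm{\psi u}\leq c\norm{u}$ for some constant $c$. By (V2) and (V3), every value on $\QQ$, continuous or not, satisfies
\begin{equation}\label{eq:valuebound}
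\abs{\psi u(A)}\leq\norm{u}_\QQ.
\end{equation}

The next example shows that $\VV$ cannot be reached by approximation from the classical spaces.

\begin{example}\label{ex:pair}
Let $Z$ be uniform on $[0,\frac12)$, and let $v(S)$ be the probability that $\{Z,Z+\frac12\}\subseteq S$. This game is non-atomic and completely monotone. Consider any non-atomic measures $\nu_1,\dots,\nu_m$. By Lyapunov's convexity theorem, we can split $[0,\frac12)$ into events $D$ and $D'$ of equal length such that $\nu_j(D+\frac12)=\nu_j(D'+\frac12)$ for all $j$. No $\nu_j$ distinguishes $D\cup(D+\frac12)$ from $D\cup(D'+\frac12)$, but $v$ takes the values $\frac12$ and $0$ there. So $v$ is at uniform distance at least $\frac14$ from every function of finitely many non-atomic measures.
\end{example}

Other elements of $\VV$ are the cut functions and the matroid rank functions of graphings with a non-atomic vertex measure (Lov\'asz \cite{lovasz2024}).

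\section{Extension to gambles, and the diagonal value}\label{sec:ideal}

\subsection{Independent rounding}
The Choquet integral of a $[0,1]$-valued gamble $x$ is the expectation of $v$ at a random level set of $x$. We need the opposite way of rounding $x$ to an event. If $x$ is constant on the cells of $\PP$, let $v^\PP(x)$ be the expectation of $v(R)$, where $R$ is a union of cells, each included independently with the probability given by $x$. This is Owen's multilinear extension \cite{owen1972}.

Following Marinacci and Montrucchio \cite{marinacci2005}, we call a functional $F$ \emph{ultramodular} if
\[
F(x+u+u')-F(x+u)-F(x+u')+F(x)\geq0
\]
whenever $u,u'\geq0$ and the four arguments are in its domain. A continuous ultramodular functional is convex along non-negative directions.

\begin{proposition}\label{prop:extension}
Let $v\in\VV(\mu)$ have modulus $\omega$. For simple $[0,1]$-valued $x$, the limit $v^*(x):=\lim_\PP v^\PP(x)$ along refinement exists. It extends uniquely to all $[0,1]$-valued gambles in such a way that $\abs{v^*(x)-v^*(y)}\leq\omega(\norm{x-y}_1)$. The map $v\mapsto v^*$ is linear and preserves monotonicity, $v^*(I_S)=v(S)$, and $(v\circ\theta)^*(x)=v^*(x\circ\theta^{-1})$. If $v$ is convex, then $v^*$ is ultramodular, and $v^\PP(x)$ is non-increasing under refinement.
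\end{proposition}

\begin{proof}
Let $v$ be convex. Splitting a cell on which $x=t$ into $P$ and $P'$ decreases $v^\PP(x)$ by $t(1-t)$ times an average of numbers $v(P|R\cup P')-v(P|R)\geq0$. So the limit exists, and by linearity it exists on $\VV(\mu)$. Use one uniform random variable per cell to round both $x$ and $y$. The symmetric difference of the resulting events has expected measure $\norm{x-y}_1$, so Jensen's inequality gives the stated bound for $v^\PP$, and hence for $v^*$. For convex $v$, all second partial derivatives of $v^\PP$ are non-negative, so $v^\PP$ is ultramodular. This and the remaining properties of multilinear extensions pass to the limit.
\end{proof}

Let $\mu(C)>0$. A \emph{dissection} of $C$ is a sequence $\DD_M$, $M=2,4,8,\dots$, of successively finer partitions of $C$ into $M$ cells of equal measure, whose unions approximate every event in $C$ in measure. Dissections exist by the isomorphism theorem for measures \cite[Thm.~17.41]{kechris1995}. Given a gamble $x$ and a random variable $\xi$ with finitely many values, let $x[\xi]$ be the random gamble that equals $x$ outside $C$, and whose values on the cells of $\DD_M$ are independent copies of $\xi$.

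A functional $F$ on the gambles with values in an interval $J$ \emph{ignores fine noise} if, for every simple $x$ in its domain and every dissection of every $C$,
\[
\lim_{M\to\infty}\sup_\xi\abs{\Ex F(x[\xi])-F(x[\Ex\xi])}=0,
\]
where $\xi$ ranges over the $J$-valued random variables with finitely many values.

\begin{lemma}\label{lem:noise}
If $v$ is convex and $\mu$-continuous, then $v^*$ ignores fine noise.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $e_M(t):=\inf_\PP v^\PP(x[t])-v^*(x[t])$, where $\PP$ consists of $\DD_M$ and of a partition of $\Omega\setminus C$ on whose cells $x$ is constant. As a function of the value on a single cell of $\DD_M$, $v^*$ is convex and $v^\PP$ is affine. Since $v^*\leq v^\PP$, we get
\[
0\leq\Ex v^*(x[\xi])-v^*(x[\Ex\xi])\leq e_M(\Ex\xi).
\]
The functions $e_M$ are equicontinuous, so it suffices to show that they tend to zero point-wise. Choose $\PP$, with $C$ a union of its cells, such that $v^\PP(x[t])<v^*(x[t])+\epsilon$. For large $M$, we can turn its cells inside $C$ into unions of cells of $\DD_M$ by reassigning a set of measure at most $\epsilon$. This changes $v^\PP(x[t])$ by at most $\omega(\epsilon)$, and refining to $\DD_M$ does not increase it. Hence $e_M(t)\leq\epsilon+\omega(\epsilon)$.
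\end{proof}

\subsection{The diagonal formula}
For a $\mu$-continuous convex game $v$, the function $h_v(t):=v^*(t)$ is continuous and convex on $[0,1]$.

\begin{lemma}\label{lem:derivative}
If $h_v$ is differentiable at $t\in(0,1)$, then
\[
\nu_t(A):=\frac{\mathrm{d}}{\mathrm{d}s}v^*(t+sI_A)\Big|_{s=0}
\]
exists for all events $A$, and $\nu_t$ is a signed measure that is absolutely continuous with respect to $\mu$. It is non-decreasing in $t$.
\end{lemma}

\begin{proof}
By convexity, the left and right derivatives $D^-(A)\leq D^+(A)$ exist. By ultramodularity, $D^+$ is super-additive and $D^-$ is sub-additive on disjoint events. Therefore
\[
h_v'(t)\geq D^+(A)+D^+(\Omega\setminus A)\geq D^-(A)+D^-(\Omega\setminus A)\geq h_v'(t),
\]
so $D^+=D^-$ is additive. Convexity also gives $\abs{\nu_t(A)}\leq\omega(\mu(A))/\min\{t,1-t\}$. Monotonicity in $t$ follows from ultramodularity.
\end{proof}

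Since $0\leq\nu_{t'}(A)-\nu_t(A)\leq h_v'(t')-h_v'(t)$ for $t<t'$, the diagonal formula of Aumann and Shapley defines a signed measure
\begin{equation}\label{eq:diagonal}
\varphi v(A):=\int_0^1\frac{\mathrm{d}}{\mathrm{d}s}v^*(t+sI_A)\Big|_{s=0}\dif t.
\end{equation}
By linearity, it does so for all $v\in\VV$.

\begin{proposition}\label{prop:existence}
The map $\varphi$ is a value on $\VV$, with $\norm{\varphi v}\leq\norm{v}$. If $v$ is convex, then $\varphi v\geq v$.
\end{proposition}

\begin{proof}
The Shapley value of finite games has all the corresponding properties \cite{shapley1953,shapley1971}. So it suffices to show that $\varphi v(A)$ is the limit, along refinement of $\PP$, of the Shapley value of $A$ in the finite game whose players are the cells of $\PP$. We may take $v$ convex. By \cite{owen1972}, that Shapley value is $\int_0^1g_\PP(t)\dif t$, where $g_\PP(t)$ is the derivative of $s\mapsto v^\PP(t+sI_A)$ at zero.

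The function $g_\PP$ is non-decreasing. It converges to $\nu_t(A)$ wherever Lemma~\ref{lem:derivative} applies, because derivatives of convergent convex functions converge where the limit is differentiable. Upper and lower Riemann sums then show that the integrals over $[\eta,1-\eta]$ converge, for each $\eta>0$. By ultramodularity, the integral over $[0,\eta]$ lies between $v^\PP(\eta I_A)$ and $v^\PP(\eta)-v^\PP(\eta I_{\Omega\setminus A})$, so its absolute value is at most $\omega(\eta)$. The same bound holds on $[1-\eta,1]$.
\end{proof}

\subsection{Approximation by regular functionals}
For an ultramodular functional, smoothing in the single direction of the constants produces smoothness in all directions.

\begin{definition}
Let $0<\gamma\leq1$ and $J:=[0,1+\gamma]$, and let $\XX$ be the set of $J$-valued gambles. A functional $F$ on $\XX$ is \emph{regular}, with constant $L>0$, if there is a map $\nabla F\colon\XX\to L^\infty(\mu)$ such that for all $x,y\in\XX$:
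\begin{enumerate}[(R1)]
\item $F(y)-F(x)=\int_0^1\langle\nabla F(x+s(y-x)),y-x\rangle\dif s$ and $\norm{\nabla F(x)}_\infty\leq L$;
\item $x\leq y$ implies $\nabla F(x)\leq\nabla F(y)$;
\item $\norm{\nabla F(x)-\nabla F(y)}_p\leq L\norm{x-y}_p$ for $p=1,2,\infty$;
\item $F$ ignores fine noise.
\end{enumerate}
\end{definition}

By (R1) and (R2), $F$ is ultramodular and $v_F(S):=F(I_S)-F(0)$ is a Lipschitz convex game. Call a linear space of games \emph{$\mu$-rich} if it contains $\VV_2(\mu)$ and is closed under composition with $\Aut(\mu)$.

\begin{proposition}\label{prop:smoothing}
Let $v$ be a $\mu$-continuous convex game in a $\mu$-rich space $\QQ$. For every $\epsilon>0$, there is a regular $F$ such that $\norm{v-v_F}_\QQ<\epsilon$.
\end{proposition}

\begin{proof}
We first approximate $v$ by a Lipschitz game. For $0\leq a<b\leq1$, consider the $\mu$-continuous convex game
\[
v_{a,b}(S):=\frac{v^*(a+(b-a)I_S)-v^*(a)}{b-a}.
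\]
Its increment $v_{a,b}(T|S)$ is the slope over $[a,b]$ of the convex function
\[
s\mapsto v^*(bI_S+sI_T+aI_{\Omega\setminus(S\cup T)}).
\]
By ultramodularity, it follows that
\begin{equation}\label{eq:ab}
v_{a',b'}-v_{a,b}\text{ is monotone whenever }a\leq a'\text{ and }b\leq b'.
\end{equation}
For the same reason, $v_{a,b}(T|S)\geq\nu_a(T)$ if $\nu_a$ is defined, and $v_{a,b}(T|S)\leq\nu_b(T)$ if $\nu_b$ is.

Take $a,b\in(0,1)$ where both are defined. Then $v_{a,1}-\nu_a$ and $v_{a,b}-\nu_a$ are monotone and convex, so $v_{a,1}$ and $v_{a,b}$ belong to $\QQ$. As $v=v_{0,1}$, Eq.~\eqref{eq:ab} gives
\[
\norm{v-v_{a,b}}_\QQ\leq2v_{a,1}(\Omega)-v(\Omega)-v_{a,b}(\Omega),
\]
which tends to zero as $a\to0$ and $b\to1$. Fix $a$ and $b$. Let $\nu:=\abs{\nu_a}+\abs{\nu_b}$, $B:=\{\mathrm{d}\nu/\mathrm{d}\mu>\Lambda\}$ and $w(S):=v_{a,b}(S\setminus B)$. The game $w$ is convex, and Lipschitz with constant $\Lambda$. Considering increments inside and outside $B$ separately, we see that $v_{a,b}-w+\nu(\cdot\cap B)$ is monotone. So $\norm{v_{a,b}-w}_\QQ\leq3\nu(B)$, which is small for large $\Lambda$.

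Next we approximate $w$. For small $\gamma>0$, let $\beta:=1-4\gamma$ and
\[
F(x):=\frac{1}{\beta\gamma}\int_\gamma^{2\gamma}w^*(s+\beta x)\dif s.
\]
This is defined on the set $O\supseteq\XX$ of gambles with $-\gamma<\inf x$ and $\sup x<1+2\gamma$. The game $v_F$ is an average of the games $w_{s,s+\beta}$. Applying Eq.~\eqref{eq:ab} to $w$, we find that $\norm{w-v_F}_\QQ\leq2w_{2\gamma,1}(\Omega)-w(\Omega)-v_F(\Omega)$, which tends to zero with $\gamma$.

It remains to show that $F$ is regular with constant $L:=2\Lambda/\gamma$. It is ultramodular, it is $\Lambda$-Lipschitz for $\norm{\cdot}_1$, and it satisfies (R4) by Lemma~\ref{lem:noise} and dominated convergence. We claim that
\begin{equation}\label{eq:second}
\abs{F(x+u+u')-F(x+u)-F(x+u')+F(x)}\leq L\norm{u}_1\norm{u'}_\infty
\end{equation}
whenever the four arguments are in $O$. By subdividing, we may assume that $u'$ is small. By passing through $x\wedge(x+u)$, we may assume that $u\geq0$. Ultramodularity then lets us replace $u'$ by one of the constants $\pm\norm{u'}_\infty$. Adding a constant $c$ to the argument of $F$ shifts the interval of integration by $\beta c$, and the claim follows.

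By Eq.~\eqref{eq:second}, $F$ is continuously differentiable on each finite-dimensional affine section of $O$, since its mollifications there have uniformly bounded second derivatives. So its directional derivative at $x$ is linear in the direction $u$. Being bounded by $\Lambda\norm{u}_1$, it is represented by some $\nabla F(x)\in L^\infty(\mu)$. This gives (R1), and (R2) follows from ultramodularity. Letting $u$, respectively $u'$, become infinitesimal in Eq.~\eqref{eq:second} gives (R3) for $p=\infty$, respectively $p=1$. Finally, for $\lambda>0$, compare both $x$ and $y$ with $y+((x-y)\wedge\lambda)\vee(-\lambda)$ to get
\[
\int(\abs{\nabla F(x)-\nabla F(y)}-L\lambda)_+\dif\mu\leq L\int(\abs{x-y}-\lambda)_+\dif\mu.
\]
Integration over $\lambda$ gives (R3) for $p=2$.
\end{proof}

\section{Averaging regular functionals}\label{sec:averaging}

We now look for finitely many automorphisms that average a regular functional at all gambles simultaneously. Permuting the cells of one partition cannot achieve this, as it does not affect what happens within cells. We shall permute at infinitely many scales. The errors can then be summed only if they are quadratic in the martingale differences of the gamble, and obtaining such errors is our first task.

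\subsection{Random permutations}
On $\SetR^M$ we use the unnormalised norms $\abs{\cdot}_p$. We write $\bar d$ for the constant vector with the same sum as $d$, and $\pi d$ for $d$ with its entries permuted by $\pi$.

Let $B\subseteq[-2,2]$ be a non-degenerate closed interval containing $0$. A sequence of continuously differentiable functions $G\colon B^M\to\SetR$, one for each $M=2,4,8,\dots$, is called \emph{tame} if
\begin{enumerate}[(T1)]
\item $G(0)=0$, $\nabla G(0)=0$, and $\nabla G$ is order-preserving and $1$-Lipschitz for both $\abs{\cdot}_1$ and $\abs{\cdot}_\infty$;
\item $\Ex G(\xi_1,\dots,\xi_M)-G(\Ex\xi,\dots,\Ex\xi)=o(M)$ for independent copies $\xi_j$ of $\xi$, uniformly over all $B$-valued $\xi$ with finitely many values.
\end{enumerate}
Integrating the gradient, we obtain from (T1) that
\begin{align}
\abs{G(z)-G(z')}&\leq a\abs{z-z'}_1&&\text{if }\abs{z}_\infty,\abs{z'}_\infty\leq a,\label{eq:lip}\\
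\abs{G(z+z')-G(z)-G(z')}&\leq\abs{z}_1\abs{z'}_\infty&&\text{if $z$ and $z'$ have disjoint supports.}\label{eq:interaction}
\end{align}

The first lemma is a large deviation bound. Its logarithmic factor is what allows a union bound over sparse vectors, and this is where we need the gradient to be order-preserving.

\begin{lemma}\label{lem:deviation}
For every $\kappa\in(0,1)$ there is a $c(\kappa)>0$ with the following property. Fix a tame $G$, numbers $a,\rho_0>0$ and an integer $n\geq1$. For all large $M$, and all $d\in B^M$ with entries in $[-a,a]\cap\frac an\SetZ$, of which $m=\rho M\geq\rho_0M$ are non-zero, a uniformly random permutation $\pi$ satisfies
\[
\Prob\big(\abs{G(\pi d)-G(\bar d)}>\kappa a^2m\big)\leq2\exp\big(-c(\kappa)m\log(e/\rho)\big).
\]
\end{lemma}

\begin{proof}
Choose $\rho_1\in(0,\kappa/2]$ such that $28e\sqrt\rho/\kappa\leq(\rho/e)^{1/4}$ for all $\rho\leq\rho_1$. We generate $\pi d$ by placing the non-zero entries of $d$ one after the other, each in a uniformly random free position.

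First assume that $\rho>\rho_1$. Draw $M$ independent samples from the entries of $d$. By changing on average at most $(2n+1)\sqrt M$ of them, we get a rearrangement of $d$. Apply one random permutation to both vectors. Then Eq.~\eqref{eq:lip} and (T2) give $\Ex G(\pi d)-G(\bar d)=o(M)$, so this difference is at most $\kappa a^2m/2$ in absolute value for large $M$. A transposition changes $G(\pi d)$ by at most $4a^2$. As in Maurey \cite{maurey1979}, the martingale associated with the $m$ placements therefore has increments bounded by $4a^2$. Azuma's inequality bounds the probability in question by $2\exp(-\kappa^2m/128)$. This suffices, since $\log(e/\rho)\leq\log(e/\rho_1)$.

Now assume that $\rho\leq\rho_1$. Then $\abs{G(\bar d)}\leq a^2\rho^2M\leq\kappa a^2m/2$. Let $z$ be the vector of the entries placed so far, and $b$ the next entry. For each free position $j$, with unit vector $e_j$, let $\Delta_j:=G(z+be_j)-G(z)$, so that $\abs{\Delta_j}\leq a^2$. Let $U$ contain each position independently with probability $\sqrt\rho$, and let $U'$ be the set of its free positions. Because $\nabla G$ is order-preserving, we have for either sign of $b$ that
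\[
\sum_{j\in U'}\Delta_j\leq G(z+bI_{U'})-G(z)\leq G(bI_U)+3a^2m,
\]
where the second inequality uses Eq.~\eqref{eq:lip}. By (T2), $\Ex G(bI_U)\leq a^2\rho M+o(M)\leq2a^2m$ for large $M$. Taking expectations, we find that $\sum_j\Delta_j\leq5a^2\sqrt\rho M$, where $j$ runs over the free positions.

Moreover, $\Delta_j\geq b\,\partial_jG(z)$ by convexity in the $j$-th coordinate, and $\abs{\nabla G(z)}_1\leq am$. Therefore
\[
\sum_j\abs{\Delta_j}\leq\sum_j\Delta_j+2a\abs{\nabla G(z)}_1\leq7a^2\sqrt\rho M.
\]
At least $M/2$ positions are free. So $\abs{G(\pi d)}/a^2$ is bounded by a sum of $m$ random variables in $[0,1]$, each of which has conditional expectation at most $14\sqrt\rho$ given the earlier placements. The Chernoff bound holds for such sums, by successive conditioning in the exponential moment. It gives
\[
\Prob\big(\abs{G(\pi d)}>\kappa a^2m/2\big)\leq(28e\sqrt\rho/\kappa)^{\kappa m/2}\leq(\rho/e)^{\kappa m/8}.\qedhere
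\]
\end{proof}

From vectors of a single amplitude we pass to all vectors, by sorting entries according to their size. For quadratic forms, this idea is familiar from the spectral theory of random graphs (Friedman, Kahn and Szemer\'edi \cite{fks1989}, Bilu and Linial \cite{bilu2006}).

\begin{lemma}\label{lem:quadratic}
For every $\delta\in(0,1)$ there is an $N_0(\delta)$ with the following property. Let $N\geq N_0(\delta)$, let $G_1,\dots,G_N$ be tame with the same interval $B$, and let $\epsilon>0$. If $\pi_1,\dots,\pi_N$ are independent uniformly random permutations, then with probability tending to one as $M\to\infty$,
\[
\Big\lvert\avg G_i(\pi_id)\Big\rvert\leq\delta\abs{d}_2^2+\epsilon M\quad\text{for all $d\in B^M$ with $\bar d=0$.}
\]
\end{lemma}

\begin{proof}
Choose an integer $q$ with $6/q+144/q^2\leq\delta/2$. Let $\kappa:=4^{-q}\delta/10$, $n:=\lceil1/\kappa\rceil$ and $N_0(\delta):=(2+\log(2n))/(\kappa c(\kappa))$. Denote the average in the statement by $R(d)$. It too satisfies Eqs.~\eqref{eq:lip} and~\eqref{eq:interaction}.

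Fix $a,\rho_0>0$, and let $d$ be as in Lemma~\ref{lem:deviation}. The probability that $\abs{G_i(\pi_id)-G_i(\bar d)}>\kappa a^2m$ for at least $\kappa N$ indices $i$ is at most $4^N\exp(-\kappa c(\kappa)Nm\log(e/\rho))$. For given $m$, the number of such $d$ is at most
\[
\binom Mm(2n)^m\leq\exp\big((1+\log(2n))m\log(e/\rho)\big).
\]
So outside an event of probability at most $4^N\sum_{m\geq\rho_0M}e^{-m}\to0$, this happens for no $d$. As $\abs{G_i(\pi_id)-G_i(\bar d)}\leq2a^2m$ always holds, we then have $\abs{R(d)-R(\bar d)}\leq3\kappa a^2m$ for all these $d$.

Now let $d\in B^M$ be any vector with $\abs{d}_\infty\leq a$ and $m$ non-zero entries. Rounding its entries towards zero into $\frac an\SetZ$ changes each of $R(d)$ and $R(\bar d)$ by at most $\kappa a^2m$. If fewer than $\rho_0M$ non-zero entries remain, we use the trivial bound. In either case,
\begin{equation}\label{eq:single}
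\abs{R(d)-R(\bar d)}\leq5\kappa a^2m+2a^2\rho_0M.
\end{equation}
Choose $a_0$ and $\rho_0$ such that $2a_0^2+4^{q+2}\rho_0\leq\epsilon$. With probability tending to one, Eq.~\eqref{eq:single} holds for all the finitely many powers of two $a$ in $[a_0,2^{q+1}]$. The rest of the argument is deterministic.

Let $d\neq0$ have $\bar d=0$, and put $r:=\abs{d}_2/\sqrt M$. For $s\in\{0,\dots,q-1\}$, consider the grid $2^{s+q\SetZ}$. For $t>0$, let $t^-<t\leq t^+$ be the neighbouring grid points. Averaged over $s$, both $t^-/t$ and $t/t^+$ are at most $2/q$. So we can fix $s$ such that
\begin{equation}\label{eq:shift}
\frac{1}{\abs{d}_2^2}\sum_{j\colon d_j\neq0}\abs{d_j}\abs{d_j}^-+\frac{r^-}{r}+\frac{r}{r^+}\leq\frac6q.
\end{equation}
For each grid point $a$, let $d^a$ retain the entries with $\abs{d_j}^+=a$, and be zero elsewhere. Adding these blocks in increasing order of $a$, we infer from Eqs.~\eqref{eq:interaction} and~\eqref{eq:shift} that
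\[
\Big\lvert R(d)-\sum_aR(d^a)\Big\rvert\leq\frac6q\abs{d}_2^2.
\]
The non-zero entries of $d^a$ exceed $2^{-q}a$ in absolute value. So Eq.~\eqref{eq:single} for $a\geq a_0$, and the trivial bound for $a<a_0$, give
\[
\sum_a\abs{R(d^a)-R(\overline{d^a})}\leq5\kappa4^q\abs{d}_2^2+\epsilon M.
\]
Let $b_a$ be the mean of the entries of $d^a$. Then $\sum_{a\leq r^-}\abs{b_a}\leq r^-$ and $\sum_{a>r^+}\abs{b_a}\leq r^2/r^+$. Only the block $a=r^+$ remains, and $\sum_ab_a=0$. Hence $\sum_a\abs{b_a}\leq12r/q$, by Eq.~\eqref{eq:shift}, and
\[
\sum_a\abs{R(\overline{d^a})}\leq M\sum_ab_a^2\leq\frac{144}{q^2}\abs{d}_2^2.
\]
Adding the last three displayed inequalities completes the proof.
\end{proof}

\subsection{Splitting a single cell}
Fix a regular $F$ with constant $L$, a number $\delta\in(0,1)$, and an integer $N\geq\max\{N_0(\delta),\delta^{-2}\}$.

A \emph{frame} consists of a finite index set $K$ and $N$ partitions $\CC^i=(C^i_k)_{k\in K}$ of $\Omega$, up to null sets, such that $\mu_k:=\mu(C^i_k)$ is positive and does not depend on $i$. A function $y$ on $K$ defines $N$ gambles $y^i:=\sum_ky(k)I_{C^i_k}$. They have the same distribution, and we write $\norm{y}_2$ for their common norm. For $y\colon K\to J$, let
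\[
\bar F(y):=\avg F(y^i),\qquad\sigma_k(y):=\Big(\avg\min_{c\in\SetR}\int_{C^i_k}(\nabla F(y^i)-c)^2\dif\mu\Big)^{1/2}.
\]
Suppose that we are given an index $k$ and a dissection of each $C^i_k$. If we number the $M$ cells in each of the $N$ partitions $\DD_M$, we obtain a new frame, in which $k$ is \emph{split} into $M$ new indices. Functions on $K$ are regarded as functions on the new index set.

\begin{lemma}\label{lem:split}
Let $\epsilon>0$. For all large $M$, the numberings can be chosen such that
\begin{equation}\label{eq:split}
\abs{\bar F(y+d)-\bar F(y)}\leq\delta L\norm{d}_2^2+\delta\sigma_k(y)\norm{d}_2+\epsilon
\end{equation}
for all $y\colon K\to J$, and all $d$ that are supported by the new indices, have zero sum, and make $y+d$ take values in $J$.
\end{lemma}

\begin{proof}
Start from arbitrary numberings, and change them by independent uniformly random permutations $\pi_i$. We first show that for fixed $y$, Eq.~\eqref{eq:split} holds for all $d$ with probability tending to one.

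Let $B:=J-y(k)$. Use the initial numbering to identify $z\in B^M$ with a gamble supported by $C^i_k$, and let
\[
G_i(z):=\frac{M}{\mu_kL}\big[F(y^i+z)-F(y^i)-\langle\nabla F(y^i),z\rangle\big].
\]
Then $\partial_jG_i(z)$ is the mean of $[\nabla F(y^i+z)-\nabla F(y^i)]/L$ over the $j$-th cell. So $G_i$ is tame, by (R1)--(R4). Let $g_i\in\SetR^M$ list the means of $\nabla F(y^i)$ over the $M$ cells, minus its mean over $C^i_k$. Since $d$ has zero sum,
\[
\bar F(y+d)-\bar F(y)=\frac{\mu_kL}{M}\avg G_i(\pi_id)+\frac{\mu_k}{M}\,g\cdot d,\quad\text{where }g:=\avg\pi_i^{-1}g_i.
\]
As $\norm{d}_2^2=\mu_k\abs{d}_2^2/M$, Lemma~\ref{lem:quadratic} bounds the first term by $\delta L\norm{d}_2^2+\epsilon/2$. For $i\neq i'$, the inner product $\pi_i^{-1}g_i\cdot\pi_{i'}^{-1}g_{i'}$ has mean zero and variance $\abs{g_i}_2^2\abs{g_{i'}}_2^2/(M-1)=O(M)$. Hence $\mu_k\abs{g}_2^2/M\leq\sigma_k(y)^2/N+o(1)$ in probability. By the Cauchy--Schwarz inequality, the second term is therefore bounded by $\delta\sigma_k(y)\norm{d}_2+\epsilon/2$, with probability tending to one.

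Consequently, for any $\tau\in(0,1)$ and all large $M$, some numberings give Eq.~\eqref{eq:split}, with $\epsilon/2$ in place of $\epsilon$, for all the finitely many $y$ with values in $J\cap\tau\SetZ$. Given an arbitrary admissible pair $(y,d)$, choose $z\colon K\to J$ such that $y':=(1-\tau)y+\tau z$ takes values in $\tau\SetZ$. The pair $(y',(1-\tau)d)$ is admissible as well. Passing to it changes both sides of Eq.~\eqref{eq:split} by $O(L\tau)$, uniformly in $M$. It suffices to take $\tau$ small.
\end{proof}

\subsection{Splitting at all scales}
From now on, cells of $\PP$ of measure zero are left out of frames and sums, and our automorphisms fix them point-wise.

\begin{theorem}\label{theo:uniform}
Let $F$ be regular, $\PP$ a partition and $\epsilon>0$. Then there are $\theta_1,\dots,\theta_N$ in $\Aut(\mu,\PP)$ such that
\[
\Big\lvert\avg F(x\circ\theta_i^{-1})-F(E_\PP x)\Big\rvert\leq\epsilon\quad\text{for all }x\in\XX.
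\]
\end{theorem}

\begin{proof}
Choose $\delta\in(0,1)$ with $5\delta L\leq\epsilon/2$, and $N$ as above. We construct frames with index sets $K_\ell$ and partitions $\CC^i_\ell$, starting from $\CC^i_0:=\PP$ for all $i$. In round $\ell\geq1$, we choose dissections of all cells, and split the indices in $K_{\ell-1}$ one after the other, each time applying Lemma~\ref{lem:split} to the current frame. We choose its additive errors such that their sum over all splits in all rounds is at most $\epsilon/2$.

By taking each $M$ large enough, we can also ensure that for all $i$:
\begin{enumerate}[(a)]
\item each dyadic interval of order at most $\ell$ is within $2^{-\ell}$ in measure of a union of cells of $\CC^i_\ell$;
\item $\norm{\nabla F(y^i)-E_{\CC^i_\ell}\nabla F(y^i)}_2\leq2^{-\ell}L$ for all $y\colon K_{\ell-1}\to J$.
\end{enumerate}
For (b), note that these gradients form a compact subset of $L^2(\mu)$ that is known before the round begins. Conditional expectations along dissections converge to the identity uniformly on such a set.

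Let $x\colon K_n\to J$ for some $n\geq1$. Let $x_\ell$ be the function on $K_\ell$ obtained by averaging $x$, and let $d_\ell:=x_\ell-x_{\ell-1}$. These martingale differences are orthogonal, and $J$ has length at most $2$, so $\sum_\ell\norm{d_\ell}_2^2\leq1$. We go from $x_{\ell-1}$ to $x_\ell$ by adding $d_\ell$ on one index $k\in K_{\ell-1}$ at a time, in the order in which they were split. Let $y_k$ be the function reached just before the turn of $k$. By Lemma~\ref{lem:split} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:round}
\abs{\bar F(x_\ell)-\bar F(x_{\ell-1})}\leq\delta L\norm{d_\ell}_2^2+\delta s_\ell\norm{d_\ell}_2+\epsilon_\ell,
\end{equation}
where $s_\ell:=(\sum_{k\in K_{\ell-1}}\sigma_k(y_k)^2)^{1/2}$ and $\sum_\ell\epsilon_\ell\leq\epsilon/2$.

By (R1), $s_1\leq L$. For $\ell\geq2$, let $z_-$ and $z_+$ be the point-wise minimum and maximum of $x_{\ell-2}$, $x_{\ell-1}$ and $x_\ell$. Every $y_k$ lies between them. So (R2) provides a bound that does not depend on $k$:
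\[
\abs{\nabla F(y_k^i)-\nabla F(x_{\ell-2}^i)}\leq\nabla F(z_+^i)-\nabla F(z_-^i).
\]
By (R3), the right-hand side has $L^2$-norm at most $L(\norm{d_{\ell-1}}_2+\norm{d_\ell}_2)$. Together with (b) for round $\ell-1$ and $y=x_{\ell-2}$, this gives
\[
s_\ell\leq L(2^{1-\ell}+\norm{d_{\ell-1}}_2+\norm{d_\ell}_2).
\]
Hence $\sum_\ell s_\ell\norm{d_\ell}_2\leq4L$. Summing Eq.~\eqref{eq:round} over $\ell$, we get
\begin{equation}\label{eq:total}
\abs{\bar F(x)-\bar F(x_0)}\leq5\delta L+\epsilon/2\leq\epsilon,
\end{equation}
whatever the value of $n$.

By (a), the correspondence $C^1_k\mapsto C^i_k$, $k\in\bigcup_\ell K_\ell$, extends to a measure-preserving automorphism of the measure algebra of each cell of $\PP$. Such an automorphism is induced by a Borel bijection of that cell \cite[Sects.~15.C and~17.F]{kechris1995}. We thus obtain $\theta_i\in\Aut(\mu,\PP)$ with $x^1\circ\theta_i^{-1}=x^i$ almost everywhere. Also, $x_0^i=E_\PP x^1$ for every $i$. So Eq.~\eqref{eq:total} is the desired inequality for the gamble $x^1$. These gambles are dense in $\XX$ for $\norm{\cdot}_1$, and $F$ is Lipschitz for this norm.
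\end{proof}

\section{Symmetrisation results}\label{sec:symmetrisation}

Uniform approximation is too weak to control a value. The next lemma turns it into approximation in the order defined by the monotone games. The correcting game must itself be a difference of convex games, since this is what will allow us to do without continuity of the value.

\begin{lemma}\label{lem:domination}
Given $L$, $\gamma$, $\PP$ and $\eta>0$, there is an $\epsilon>0$ with the following property. Let $W$ and $H$ satisfy \textup{(R1)--(R3)} on $\XX$ with constant $L$. Assume that $\abs{W-H}\leq\epsilon$, and that each $\nabla H(x)$ is constant on the cells of $\PP$. Then there is a monotone $r\in\KK(\mu)$ such that $r(\Omega)\leq4\eta$ and $v_H-v_W+r$ is monotone.
\end{lemma}

\begin{proof}
Let $\tau:=\min\{\gamma,\eta/(4L)\}$, $\alpha:=\tau\eta/4$ and $\epsilon':=2\epsilon/\alpha$. For an event $S$, let $D:=\{\nabla W(I_S)>\nabla H(I_S)+\eta/2\}$. By (R1)--(R3),
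\[
\tau\int_D\nabla W(I_S)\dif\mu\leq W(I_S+\tau I_D)-W(I_S)\leq2\epsilon+\tau\int_D(\nabla H(I_S)+L\tau)\dif\mu,
\]
and therefore
\begin{equation}\label{eq:exceed}
\mu(\{\nabla W(I_S)>\nabla H(I_S)+\eta/2\})\leq\epsilon'.
\end{equation}

We now construct games that detect where $\nabla W$ is large. For $P\in\PP$ and real $\lambda$, let
\[
j(S,U):=W(I_S+\tau I_U)-\tau\lambda\mu(U),\qquad m_a(S):=\sup_{U\subseteq P}\,[j(S,U)+a\mu(S\cap U)]
\]
for $a\in\{0,\alpha\}$, and let $r_{P,\lambda}:=(m_\alpha-m_0)/\alpha$. Both $j(S,U)$ and $\mu(S\cap U)$ are supermodular functions of the pair $(S,U)$. Taking the supremum over $U$ preserves supermodularity, as is seen by forming the union and the intersection of nearly optimal sets (compare Topkis \cite{topkis1978}). So $m_a-m_a(\emptyset)$ is a Lipschitz convex game. As $m_\alpha(\emptyset)=m_0(\emptyset)$, we have $r_{P,\lambda}\in\KK(\mu)$, and clearly $0\leq r_{P,\lambda}\leq1$. We claim that for disjoint $S$ and $T$, with $S':=S\cup T$,
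\begin{align}
r_{P,\lambda}(T|S)&\geq\mu(T\cap P\cap\{\nabla W(I_{S'})\geq\lambda\}),\label{eq:rlower}\\
r_{P,\lambda}(S)&\leq\mu(P\cap\{\nabla W(I_S)>\lambda-\eta/2\}).\label{eq:rupper}
\end{align}

For the first inequality, let $A:=P\cap\{\nabla W(I_{S'})\geq\lambda\}$. By (R2), adding $A$ to a set $U'$ does not decrease $j(S',U')$. So $m_0(S')$ is a supremum over sets $U'\supseteq A$. For such $U'$ and any $U\subseteq P$,
\begin{align*}
m_\alpha(S')+m_0(S)&\geq j(S',U\cup U')+j(S,U\cap U')+\alpha\mu(S'\cap(U\cup U'))\\
&\geq j(S,U)+\alpha\mu(S\cap U)+j(S',U')+\alpha\mu(T\cap A).
\end{align*}
Taking suprema gives Eq.~\eqref{eq:rlower}. For the second, let $A'$ be the set on the right of Eq.~\eqref{eq:rupper}. On $P\setminus A'$, we have $\tau(\nabla W(x)-\lambda)+\alpha\leq0$ whenever $I_S\leq x\leq I_S+\tau$. So replacing $U$ by $U\cap A'$ does not decrease the expression maximised in $m_\alpha(S)$. Hence $m_\alpha(S)\leq m_0(S)+\alpha\mu(A')$, as claimed.

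By the Weierstrass approximation theorem, there is a polynomial $\chi$ with $\chi(0)=0$, $\chi(1)\leq3\epsilon'$, $\chi'\geq0$ on $[0,1]$ and $\chi'\geq1$ on $[0,\epsilon']$. Define
\[
r:=3\eta\mu+2L\sum_{P\in\PP}\ \sum_{\lambda\in\eta\SetZ\cap[-L,L+2\eta]}\chi\circ r_{P,\lambda}.
\]
This game belongs to the algebra $\KK(\mu)$, and each of its terms is monotone by Eq.~\eqref{eq:rlower}. The number of terms does not depend on $\epsilon$, so $r(\Omega)\leq4\eta$ if $\epsilon$ is small enough.

To see that $v_H-v_W+r$ is monotone, it suffices to consider increments from $S$ to $S'=S\cup T$, where $T$ lies in a cell $P$ and $\mu(T)\leq\eta\mu(P)/L$. Let $g$ be the value of $\nabla H(I_{S'})$ on $P$, and choose $\lambda\in\eta\SetZ$ with $g+\eta\leq\lambda<g+2\eta$. With $A$ as above, (R1)--(R3) give
\begin{align*}
v_H(T|S)&\geq\int_T\nabla H(I_S)\dif\mu\geq(g-\eta)\mu(T),\\
v_W(T|S)&\leq\int_T\nabla W(I_{S'})\dif\mu\leq\lambda\mu(T)+2L\mu(T\cap A).
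\end{align*}
By Eqs.~\eqref{eq:rupper} and~\eqref{eq:exceed}, applied to $S'$, we have $r_{P,\lambda}(S')\leq\epsilon'$. So the increment of $\chi\circ r_{P,\lambda}$ is at least that of $r_{P,\lambda}$. By Eq.~\eqref{eq:rlower}, we conclude that
\[
r(T|S)\geq3\eta\mu(T)+2L\mu(T\cap A)\geq v_W(T|S)-v_H(T|S).\qedhere
\]
\end{proof}

\begin{theorem}\label{theo:order}
Let $v$ be a $\mu$-continuous convex game in a $\mu$-rich space $\QQ$, let $\PP$ be a partition, and let $\epsilon>0$. Then there are $\theta_1,\dots,\theta_N\in\Aut(\mu,\PP)$ and a $\PP$-polynomial $p$ such that
\[
\Big\lVert\avg v\circ\theta_i-p\Big\rVert_\QQ<\epsilon.
\]
\end{theorem}

\begin{proof}
Let $\eta:=\epsilon/12$. By Proposition~\ref{prop:smoothing}, there is a regular $F$ with $\norm{v-v_F}_\QQ<\eta$. For any $\theta_i\in\Aut(\mu,\PP)$, the functionals
\[
W(x):=\avg F(x\circ\theta_i^{-1})\quad\text{and}\quad H(x):=F(E_\PP x)
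\]
satisfy (R1)--(R3) with the same constant as $F$, and $\nabla H(x)=E_\PP\nabla F(E_\PP x)$. By Theorem~\ref{theo:uniform}, we can choose the $\theta_i$ such that Lemma~\ref{lem:domination} applies. Since $v_W(\Omega)=v_H(\Omega)$, it gives $\norm{v_H-v_W}_\QQ\leq8\eta$. Because $\norm{\cdot}_\QQ$ is invariant under $\Aut(\mu)$, the average of the $v\circ\theta_i$ is at distance less than $\eta$ from $v_W$.

Finally, $v_H$ is a continuously differentiable function of the measures $\mu(\cdot\cap P)$. Approximate this function by a polynomial that vanishes at the origin, with an error of at most $\eta$ in each partial derivative. For the resulting $\PP$-polynomial $p$, the game $v_H-p+\eta\mu$ is monotone, and $\norm{v_H-p}_\QQ\leq3\eta$.
\end{proof}

We can identify the limit of these averages. For $v\in\VV(\mu)$, let $v_\PP(S):=v^*(E_\PP I_S)$. For convex $v$ and $\PP=\{\Omega\}$, this is $h_v\circ\mu$.

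\begin{theorem}\label{theo:dixmier}
Let $v$ be a $\mu$-continuous convex game, $\PP$ a partition and $\epsilon>0$. Then $v_\PP\in pNA$, and there are $\theta_1,\dots,\theta_N\in\Aut(\mu,\PP)$ such that
\[
\Big\lVert\avg v\circ\theta_i-v_\PP\Big\rVert<\epsilon.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{theo:order} with $\QQ=\VV(\mu)$ and $\epsilon/2$. The linear map $u\mapsto u_\PP$ preserves monotonicity and the value at $\Omega$, so $\norm{u_\PP}\leq\norm{u}_\QQ$. It maps each $v\circ\theta_i$ to $v_\PP$. It fixes $p$, by the weak law of large numbers. Hence $\norm{v_\PP-p}<\epsilon/2$, and both statements follow.
\end{proof}

For functionals, this says that finitely many rearrangements suffice to make a $2$-monotone model almost law-invariant, uniformly over all gambles.

\begin{corollary}\label{cor:distortion}
Let $2\leq n\leq\infty$, and let $\Gamma$ be an $n$-monotone exact functional whose restriction $v$ to events is $\mu$-continuous. There is exactly one functional $\Gamma_\mu$ that depends only on the $\mu$-distribution of its argument, and such that for every $\epsilon>0$ there are $\theta_1,\dots,\theta_N\in\Aut(\mu)$ with
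\[
\Big\lvert\avg\Gamma(f\circ\theta_i^{-1})-\Gamma_\mu(f)\Big\rvert\leq\epsilon(\sup f-\inf f)\quad\text{for all gambles }f.
\]
It is the Choquet integral with respect to $h_v\circ\mu$, and it is exact and $n$-monotone.
\end{corollary}

\begin{proof}
For existence, apply Theorem~\ref{theo:dixmier} with $\PP=\{\Omega\}$, and integrate over the level sets of $f$. Exactness and $n$-monotonicity are preserved by averages and limits. Conversely, any such $\Gamma_\mu$ is a limit of Choquet integrals, and therefore the Choquet integral with respect to some $k\circ\mu$, with $k$ continuous. Apply the inequality to the indicator of an independent rounding of the constant $t$, take expectations, and refine the partition. This gives $\abs{h_v(t)-k(t)}\leq\epsilon$ for all $\epsilon>0$.
\end{proof}

Exactness alone does not suffice here, even for Lipschitz games.

\begin{counter}\label{count:exact}
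Let $\mu$ be Lebesgue measure, and let $E_k$ be the conditional expectation given the dyadic intervals of order $k$. For an event $S$, the numbers
\[
a_k(S):=\int(E_kI_S-\tfrac12)_+\dif\mu\quad\text{and}\quad b_k(S):=\int(\tfrac18-E_kI_S)_+\dif\mu
\]
are non-decreasing in $k$, by Jensen's inequality. Let $c(S):=\inf_k[a_k(S)+(\frac1{16}-b_k(S))_+]$, so that $\abs{c(S)-c(T)}\leq2\mu(S\triangle T)$. Define
\[
v(S):=\inf\big\{\tfrac43\mu(S\setminus T)\colon\mu(T)=\tfrac14\text{ and }c(T)\leq\tfrac1{64}\big\}.
\]
We shall see in a moment that there are such sets $T$. So $v$ is a lower envelope of probability measures, and hence the restriction of an exact functional. It is also Lipschitz.

Let $x$ take the values $0$ and $\frac12$ with equal probability. Let $x'$ take the values $1$ and $\frac18$ with probabilities $\frac17$ and $\frac67$. Both have mean $\frac14$. Given any $\theta_1,\dots,\theta_N\in\Aut(\mu)$, choose $k$ such that $E_k$ moves each $x\circ\theta_i^{-1}$ and each $x'\circ\theta_i^{-1}$ by at most $\frac1{128}$ in $\norm{\cdot}_1$. By Lyapunov's theorem, there are events $S$ and $S'$, of measure $\frac14$, such that $E_kI_{\theta_iS}=E_k(x\circ\theta_i^{-1})$ and $E_kI_{\theta_iS'}=E_k(x'\circ\theta_i^{-1})$ for all $i$.

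Then $c(\theta_iS)\leq\frac1{64}$, so $v(\theta_iS)=0$. On the other hand, $b_j(\theta_iS')\leq\frac1{128}$ for $j\leq k$, and $a_j(\theta_iS')\geq\frac1{14}-\frac1{128}$ for $j\geq k$. So $c(\theta_iS')\geq\frac3{64}$. Every $T$ in the infimum therefore has $\mu(\theta_iS'\triangle T)\geq\frac1{64}$, whence $v(\theta_iS')\geq\frac1{96}$. It follows that every average of rearrangements of $v$ is at uniform distance at least $\frac1{192}$ from every function of $\mu$.
\end{counter}

\section{Uniqueness results}\label{sec:uniqueness}

We can now prove our main theorem.

\begin{theorem}\label{theo:unique}
Let $\psi$ be a value on a symmetric linear space $\QQ$ of games. Assume that
\begin{enumerate}[(a)]
\item $\QQ$ contains all non-atomic $2$-monotone games; or that
\item $\psi$ is continuous, and $\QQ$ contains all powers of non-atomic probability measures.
\end{enumerate}
Then for every non-atomic convex game $v$ in $\QQ$, $\psi v$ is the measure $\varphi v$ given by Eq.~\eqref{eq:diagonal}.
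\end{theorem}

\begin{proof}
We first recall why polynomials have only one value \cite[Sects.~6 and~7]{as1974}. Let $\nu$ be a non-atomic probability measure. In both cases $\nu^m\in\QQ$, and $\psi(\nu^m)$ is a finitely additive probability that is invariant under $\Aut(\nu)$. This group acts transitively on the events of any given measure in $(0,1)$. So $\psi(\nu^m)$ agrees with $\nu$ on the events of rational measure in $(0,1)$, and by monotonicity on all events. The same holds for $\varphi(\nu^m)$. By polarisation, every $\PP$-polynomial $p$ is a linear combination of such powers. Hence $p\in\QQ$ and $\psi p=\varphi p$.

Let $v$ be $\mu$-continuous, let $A$ be an event, and let $\PP:=\{A,\Omega\setminus A\}$. We apply Theorem~\ref{theo:order}, to $\QQ$ in case (a), and to the space of all games in case (b). Let $u:=\avg v\circ\theta_i-p$, which belongs to $\QQ\cap\VV$. As $\theta_iA=A$ for all $i$, linearity and symmetry give
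\[
\psi v(A)-\varphi v(A)=\psi u(A)-\varphi u(A).
\]
Now $\abs{\varphi u(A)}\leq\norm{u}<\epsilon$ by Proposition~\ref{prop:existence}. In case (a), $\abs{\psi u(A)}<\epsilon$ by Eq.~\eqref{eq:valuebound}. In case (b), $\abs{\psi u(A)}\leq c\epsilon$ for a constant $c$ that depends only on $\psi$. Since $\epsilon>0$ is arbitrary, $\psi v(A)=\varphi v(A)$.
\end{proof}

\begin{corollary}\label{cor:spaces}
There is exactly one value on $\VV$, and exactly one on $\VV_2$. There is exactly one continuous value on $\VV_n$ for each $2\leq n\leq\infty$, and on the closure of $\VV$ in variation norm.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{theo:unique} with Proposition~\ref{prop:existence}, noting that powers of probability measures are completely monotone. The continuous extension of $\varphi$ to the closure of $\VV$ is positive, because $\norm{\varphi u}\leq u(\Omega)=\varphi u(\Omega)$ for monotone $u$.
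\end{proof}

In the language of exact functionals, we have characterised the pignistic transformation.

\begin{corollary}
There is exactly one map $\Psi$ from the non-atomic $2$-monotone exact functionals to the positive linear functionals on gambles such that
\begin{enumerate}[(i)]
\item $\Psi$ commutes with non-negative linear combinations and with automorphisms;
\item $\Psi\Gamma(1)=\Gamma(1)$;
\item $\Psi\Gamma-\Psi\Gamma'$ is monotone whenever $\Gamma-\Gamma'$ is.
\end{enumerate}
The functional $\Psi\Gamma$ is the integral with respect to a non-atomic countably additive measure, and it dominates $\Gamma$.
\end{corollary}

\begin{proof}
The Choquet integral is linear in the set function, so $\Gamma-\Gamma'$ is monotone if and only if its restriction to events is. By restriction to events and linear extension, the maps $\Psi$ therefore correspond one-to-one to the values on $\VV_2$. Now use Corollary~\ref{cor:spaces}. Dominance follows from $\varphi v\geq v$ and $\varphi v(\Omega)=v(\Omega)$.
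\end{proof}

\section{Conclusions}\label{sec:conclusions}

For non-atomic games, convexity can take over the role that differentiability and finite dimension play in the classical theory of the value. It has two effects. It makes smoothing along the constants act in every direction, and it lets us sum the errors of random rearrangement over infinitely many scales. As a result, all continuous values whose domains contain $pNA$, however they were constructed, agree on the non-atomic convex games where they are defined.

Some form of non-atomicity is needed. The vacuous lower prevision $f\mapsto\inf f$ is completely monotone and invariant under all automorphisms, and no finitely additive probability has this invariance. So it has no value. Where atoms coexist with a continuum, Hart \cite{hart1973} has found spaces with infinitely many values. It is also natural to ask that the domain be sufficiently large, since Hart and Neyman \cite{hart1988} have constructed other values on small symmetric subspaces of $pNA$.

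One question remains open. For $n\geq3$, we have proved uniqueness on the smaller space $\VV_n$ only among continuous values, because we do not know whether the correcting game of Lemma~\ref{lem:domination} can be chosen in $\VV_n$.

\end{document}
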